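# An Exact Liveness-to-Safety Reduction for Well-Founded Proof Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farzan, Kincaid and Podelski check liveness proofs of parameterized programs by a reduction to emptiness of quantified predicate automata (QPAs). Their reduction is sound but incomplete. We give a polynomial-time reduction that is sound and complete, returns only genuine counterexamples to the proof, and allows thread quantifiers under temporal operators. It verifies a two-command program that the earlier reduction cannot verify with any proof. For a natural class of proofs it needs no auxiliary identifiers. For arbitrary proofs with $k$-thread assertions it uses $2^{O(N^k)}$ auxiliary identifiers on $N$ threads, and we prove a matching lower bound. Finally, we show that proof checking is undecidable already for one-thread assertions.

## 1. Previous results and contribution

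Farzan, Kincaid and Podelski [1] prove liveness of a program run by arbitrarily many threads from a finite *basis* of Hoare triples and ranking formulas. A basis *covers* certain infinite traces, and covered traces are infeasible [1, Theorem 3.4]. The central problem is to check that every program trace violating the specification is covered.

Their main result (Theorems 4.2 and 4.5, extended by Theorem 5.1) constructs a QPA whose emptiness *implies* this condition. We call their test the *lasso rule*. It has two limitations.

- The converse implication fails [1, Remark 4.3]. The QPA can reject a correct proof and return a trace that is already covered.
- Specifications must be in QLTL, which forbids thread quantifiers under temporal operators.

For a fixed number of threads, Büchi automata give an exact check ([2]; [1, Section 6]). For unboundedly many threads, the result of [1] is, to my knowledge, the best known.

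Later work addresses different problems. The first-order liveness-to-safety reductions of [3, 4] are sound abstractions. Lotan et al. [5] reduce first-order temporal verification to termination. Cheng and Farzan [6] extend the safety proof spaces of [7] to other topologies. Farzan and Kincaid [8] study predicate automata as data automata.

We remove both limitations (Theorem 1), show that strictly more programs become verifiable (Theorem 2), and show that the cost of our reduction is optimal (Theorem 3). We also show that the decidability of monadic proof checking for safety [7] does not extend to termination (Theorem 4).

The proofs use several classical tools: Büchi's transition profiles [9], lasso languages [10], temporal tableaux [11], first-order update programs [12], and the fooling-set argument for set disjointness. Theorem 4 adapts an idea from broadcast protocols and lossy counter machines [13, 14].

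## 2. Definitions and results

### Programs and specifications

A program $P$ is a finite control-flow graph with an initial location. Its edges form the set $\Sigma$ of commands, which act on global variables and on the local variables of the executing thread. The letter $\langle\sigma:i\rangle$ means that thread $i\in\mathbb N$ executes $\sigma$.

For a finite set $T$ of threads, $L_T(P)$ is the set of infinite words over $\Sigma\times T$ in which each thread follows a path from the initial location. Such a trace is *feasible* if it has an infinite execution from an initial state. A *lasso* $u\#v$, with $v$ nonempty, represents the ultimately periodic trace $uv^\omega$.

FO-LTL formulas are built from $\langle\sigma:i\rangle$ and $i=j$ using Boolean connectives, $\mathbf X$, $\mathbf U$, and quantifiers over $T$, nested arbitrarily. Termination is the specification *false*.

### Bases

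A *basis* $B=(H,W)$ is a basis of a regular well-founded proof space in the sense of [1]:

- $H$ is a finite set of valid triples $\{C\}\,\langle\sigma:i\rangle\,\{\alpha\}$, where $C$ is a conjunction and $\alpha$ is a single conjunct. Every thread identifier in $\alpha$ occurs in $C$ or equals $i$.
- $W$ is a finite set of *ranking formulas*. These are formulas over variables $x$ and copies $\mathrm{old}(x)$ that define well-founded strict orders on states.

A *rule* is a member of $H$ with its identifiers renamed injectively. A *goal* is a member of $W$ renamed in the same way. The *atoms* are the conjuncts of rules and goals, together with the equalities $\mathrm{old}(x)=x$.

Each atom has the form $p(\bar\imath)$, with $p$ in a finite set $V$ of symbols and $\bar\imath$ a tuple of distinct identifiers. The basis has *arity* $k\ge1$ if these tuples have length at most $k$. Write $\mathrm{At}(T)$ for the atoms over $T$, and $E\subseteq\mathrm{At}(T)$ for the equalities $\mathrm{old}(x)=x$.

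As in the automaton construction of [1], conjunctions are sets of atoms, *true* is the empty set, and preconditions may contain unused conjuncts. Define
$$\mathrm{Post}(X,a)=\{\alpha:\ \{C\}\,a\,\{\alpha\}\text{ is a rule and }C\subseteq X\},$$
and extend Post to words by composition. Letters over $T$ map subsets of $\mathrm{At}(T)$ to subsets of $\mathrm{At}(T)$.

A triple $\{C\}\,x\,\{D\}$ is derivable by the Sequencing, Symmetry and Conjunction rules of [1] exactly when $D\subseteq\mathrm{Post}(C,x)$. Indeed, those rules preserve this inclusion, because Post is monotone and commutes with renaming. Conversely, conjoin one rule for each atom of $D$ at the last letter of $x$, and use induction and Sequencing.

Definitions 3.3 and 4.1 of [1], for the instance with thread set $T$, therefore read as follows. For $\tau=a_1a_2\cdots$, put $S_n=\mathrm{Post}(\emptyset,a_1\cdots a_n)$. The trace is **covered** if there are a goal $G$ and cut points $n_1<n_2<\cdots$ such that
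$$G\subseteq\mathrm{Post}(S_{n_j}\cup E,\ a_{n_j+1}\cdots a_{n_{j+1}})\quad\text{for all }j.\tag{1}$$
The **lasso rule** for termination demands, for every lasso $u\#v$ of every program trace, a goal $G$ with
$$G\subseteq\mathrm{Post}(\mathrm{Post}(\emptyset,u)\cup E,\ v).\tag{2}$$

A *counterexample* for $(P,B,\varphi)$ is a pair $(T,\tau)$ such that $\tau\in L_T(P)$ violates $\varphi$ and is not covered. We say that $B$ *proves* $\varphi$ if there is no counterexample. In that case every feasible program trace satisfies $\varphi$.

**Width.** A basis has *width* $b$ if there are weights $\nu:V\to\mathbb N$, extended additively to sets of atoms, such that:

- every equality $\mathrm{old}(x)=x$ has positive weight;
- $\nu(C)\le\nu(\alpha)$ for every rule $\{C\}\,a\,\{\alpha\}$;
- $\nu(G)\le b$ for every goal $G$.

The running example of [1, Section 3.1] has width 2: give weight 1 to atoms that mention old variables and weight 0 to the others.

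### Automata

A QPA [1] has a finite relational vocabulary $Q$, accepting symbols $Q_F\subseteq Q$, and a positive first-order sentence $\varphi_{\rm start}$. For each $q\in Q$ and each label $\gamma$ of a finite alphabet, it has a positive formula $\delta(q,\gamma)(i_0,\bar\imath)$. Positive formulas may use $=$ and $\ne$.

Configurations are $Q$-structures on a finite universe $U\subset\mathbb N$. On a letter $\langle\gamma:i\rangle$ with $i\in U$, configuration $\mathcal C$ may move to $\mathcal C'$ on the same universe if $\mathcal C'\models\delta(q,\gamma)(i,\bar\imath)$ for every fact $q(\bar\imath)$ of $\mathcal C$.

The QPA *accepts $(U,x)$* if reading $x$ from right to left can lead from a model of $\varphi_{\rm start}$ on $U$ to a configuration whose facts all have symbols in $Q_F$. It accepts $x$ if it accepts $(U,x)$ for some $U$.

We allow *auxiliary labels* besides $\Sigma$ and $\#$. A word *spells* $uv^\omega$ if deleting its auxiliary letters leaves $u\#v$. The identifier on $\#$ is ignored. Identifiers carried by the auxiliary label `name` are called *names*. A pair $(U,x)$ *encodes* $(T,\tau)$ if $x$ spells $\tau$ and $T$ is $U$ minus the names.

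A QPA is **exact** for $(P,B,\varphi)$ if

1. every accepted pair encodes a counterexample, and
2. every ultimately periodic counterexample is encoded by an accepted pair.

Exactness is stronger than a many-one reduction between the decision problems. It supplies the uncovered traces that the refinement algorithm of [1, Algorithm 1] requires.

### Results

**Theorem 1 (exact reduction).** Let $P$ be a program, $B$ a basis of arity $k$, and $\varphi$ an FO-LTL sentence.

(a) An exact QPA can be constructed in polynomial time. It needs at most $2^{|V|N^k}$ names to encode an ultimately periodic counterexample with $N$ threads.

(b) If $B$ has width $b$, an exact QPA without names can be constructed, in polynomial time for fixed $b$.

(c) If $B$ has width $b$ and $\varphi$ is termination or a QLTL sentence, an exact QPA with no auxiliary labels can be constructed.

Each of these QPAs is empty **if and only if** $B$ proves $\varphi$.

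**Theorem 2 (strict gain).** There is a two-command program whose termination is proved by a basis of arity 1 and width 1, but for which the lasso rule fails with every basis, of any arity and over any background theory.

**Theorem 3 (optimality).** For each $k\ge1$ there are a program $P_k$ and a basis $B_k$ of arity $k$ with the following property. Suppose the words accepted by a QPA, with any auxiliary labels, spell every feasible ultimately periodic trace of $P_k$ and no covered trace. Then, for all large $N$, some feasible ultimately periodic $N$-thread trace requires $2^{\Omega(N^k)}$ distinct identifiers in every accepted word that spells it.

Every exact QPA for termination satisfies this hypothesis. So the bound in Theorem 1(a) is optimal up to the constant in the exponent, and the width hypothesis in (b) and (c) cannot be dropped. It also follows that the set of lassos of uncovered program traces is not in general a QPA language.

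**Theorem 4 (monadic undecidability).** Whether a basis proves termination of a program is $\Pi^0_1$-complete, even for bases of arity 1 and width 1.

Completeness in Theorem 1 concerns checking a given basis. We do not claim that every correct program has a basis that proves it.

## 3. QPAs as deterministic machines

Given a QPA and a pair $(U,x)$, define structures $M_0,\dots,M_{|x|}$ on $U$. In $M_0$, the relations in $Q_F$ are full and the others are empty. If the $t$-th letter from the left is $\langle\gamma:i\rangle$, set
$$M_t\models q(\bar\imath)\iff M_{t-1}\models\delta(q,\gamma)(i,\bar\imath).$$

**Lemma 5.** The QPA accepts $(U,x)$ if and only if $M_{|x|}\models\varphi_{\rm start}$.

*Proof.* We claim that $\mathcal C$ can read $x_t,\dots,x_1$ and end in an accepting configuration exactly when $\mathcal C\subseteq M_t$. For $t=0$ this is the definition. If $\mathcal C$ moves on $x_t$ to some $\mathcal C'\subseteq M_{t-1}$, positivity gives $\mathcal C\subseteq M_t$. Conversely, every $\mathcal C\subseteq M_t$ can move to $M_{t-1}$. This proves the claim, and the lemma follows because $\varphi_{\rm start}$ is positive. ∎

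A *first-order machine* stores finitely many relations on $U$, all initially empty, and reads its input from left to right. At each letter it updates its relations simultaneously by first-order formulas. These depend on the label and may mention the letter's identifier. It accepts if a given first-order sentence holds at the end. Negation is allowed throughout.

**Lemma 6.** A first-order machine can be converted in polynomial time into a QPA that accepts the same pairs.

*Proof.* Add a symbol $\bar q$ for the complement of each relation $q$, updated by the negated formula. Put all formulas in negation normal form and replace $\neg q$ by $\bar q$. Let $Q_F$ consist of the new symbols, and let $\varphi_{\rm start}$ be the translated final sentence. By induction, $M_t$ consists of the machine's relations after $t$ letters and their complements. Apply Lemma 5. ∎

**Lemma 7.** Let $h\ge1$ bound the number of variables in each formula of a QPA. An accepted word with $m$ distinct identifiers is accepted over a universe of size at most $m+h$.

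*Proof.* Let $I$ be the set of identifiers in the word, and suppose it is accepted over $U'$ with $|U'|>m+h$. Choose $I\subseteq U\subseteq U'$ with $|U\setminus I|=h$.

Each $M_t$ on $U'$ is invariant under all permutations that fix $I$ pointwise. Such a structure and its restriction to $U$ agree on every subformula of the QPA with parameters in $U$. This follows by induction on the subformula: a witness or counter-witness outside $U$ can be swapped with an element of $U\setminus I$ that is not a parameter.

By induction on $t$, the structure $M_t$ on $U$ is the restriction of $M_t$ on $U'$. The final structures therefore agree on $\varphi_{\rm start}$. ∎

## 4. Proof of Theorem 1

The lasso rule requires a goal to be met across one whole copy of the loop. In (1), a segment may begin anywhere and span many copies. We first express (1) by local steps, and then summarize those steps over a suitable power of the loop.

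### 4.1 Coverage by local steps

Fix $T$ and a trace $\tau=a_1a_2\cdots$. In case (a), let $\mathcal Y$ consist of all subsets of $\mathrm{At}(T)$. In cases (b) and (c), let it consist of the subsets of size at most $b$. Only the finitely many goals contained in $\mathrm{At}(T)$ matter.

For a goal $G$ and sets $Y,Y'\in\mathcal Y$, put $Z=\mathrm{Post}(S_{n-1}\cup Y,a_n)$. At time $n$ there is

- a *plain step* from $Y$ to $Y'$ if $Y'\subseteq Z$;
- a *marked step* from $Y$ to $Y'$ if $G\subseteq Z$ and $Y'\subseteq E$.

**Lemma 8.** The trace is covered if and only if, for some goal $G$, there is an infinite sequence of consecutive steps, starting at any time and from any set in $\mathcal Y$, with infinitely many marked steps.

*Proof.* Suppose $(Y_n)$ is such a sequence, and let $m<n$ be consecutive times of marked steps. Then $Y_m\subseteq E$. By induction and monotonicity,
$$S_j\cup Y_j\subseteq\mathrm{Post}(S_m\cup E,\ a_{m+1}\cdots a_j)\qquad(m\le j<n).$$
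The marked step at time $n$ now gives (1) for this segment. Hence $\tau$ is covered.

Conversely, let $m<n$ be consecutive cut points in (1). Trace a derivation of $G$ backwards. Put $D_n=G$. For $j=n,\dots,m+1$, choose for each atom of $D_j$ one rule for $a_j$ that derives it from premises in $\mathrm{Post}(S_m\cup E,a_{m+1}\cdots a_{j-1})$. Let $D_{j-1}$ be the union of these premises. Then
$$D_m\subseteq S_m\cup E,\qquad D_j\subseteq\mathrm{Post}(D_{j-1},a_j).$$
Put $Y_j=D_j\setminus S_j$ for $m\le j<n$.

We check that $Y_j\in\mathcal Y$ when $B$ has width $b$. The weight condition gives $\nu(D_{j-1})\le\nu(D_j)\le b$. Moreover, every weight-zero atom of $D_j$ lies in $S_j$. For $j=m$ this holds because the atoms of $E$ have positive weight. For $j>m$ it follows by induction, because a weight-zero atom has only weight-zero premises. Thus all atoms of $Y_j$ have positive weight, and $|Y_j|\le b$.

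Do this for every segment. We have $Y_m\subseteq E$ at each cut point $m$. So the step at each cut point after the first is marked, and the steps between cut points are plain. ∎

### 4.2 Saturated lassos

For a lasso $u\#v$, let $R_G$ relate $Y$ to $Y'$ if steps at times $|u|+1,\dots,|uv|$ lead from $Y$ to $Y'$. Define $R_G^+$ in the same way, requiring at least one marked step. The *profile* of the lasso is $\mu=(R_G,R_G^+)_G$.

Profiles of consecutive blocks multiply, separately for each $G$, by the associative rule
$$(R,R^+)\cdot(\tilde R,\tilde R^+)=(R\tilde R,\ R^+\tilde R\cup R\tilde R^+),$$
where juxtaposition is relational composition. Call the lasso *saturated* if $S_{|u|}=S_{|uv|}$ and $\mu\cdot\mu=\mu$.

**Lemma 9.**

1. Every ultimately periodic trace is represented by a saturated lasso.
2. If $u\#v$ is saturated, then $uv^\omega$ is covered if and only if $(Y,Y)\in R_G^+$ for some $G$ and $Y$.

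*Proof.* (1) Take any lasso $u\#v$ for the trace. The map $X\mapsto\mathrm{Post}(X,v)$ acts on a finite set, so its $e$-th power is idempotent for some $e\ge1$. Hence $\mathrm{Post}(\emptyset,uv^{ej})$ is the same for all $j\ge1$. All successive blocks $v^e$ after $uv^e$ therefore have the same profile $\mu$. Profiles lie in a finite semigroup, so $\mu^f$ is idempotent for some $f\ge1$. The lasso $uv^e\#v^{ef}$ is saturated.

(2) Since $S_{|u|}=S_{|uv|}$, every copy of $v$ offers the same steps. If $(Y,Y)\in R_G^+$, repeat the corresponding steps forever and apply Lemma 8.

Conversely, take a sequence given by Lemma 8. Some $Y$ occurs at infinitely many boundaries between copies of $v$. Choose two of these boundaries with a marked step between them, say $j$ copies apart. Since $\mu^j=\mu$, we get $(Y,Y)\in R_G^+$. ∎

### 4.3 The machine

By Lemma 6 it suffices to describe a first-order machine. Nullary relations provide finite control and a rejection flag.

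**Input format.** The auxiliary labels are `name`, $\mathtt{arg}_j$ and $\mathtt{put}_p$. Here $p$ is an atom symbol or a subformula of $\varphi$, and $j$ ranges up to the largest number of arguments of any such $p$.

The letter $\langle\mathtt{arg}_j:i\rangle$ loads $i$ into register $j$, which is a singleton unary relation. A letter $\mathtt{put}_p$ inserts into a *buffer* the instance of $p$ whose arguments are in the registers. The buffer has one relation for each $p$, so auxiliary letters can place any finite set of instances in it. Every `name` letter and every command letter reads the buffer and then empties it.

The machine rejects unless:

- the non-auxiliary letters form a lasso $u\#v$;
- all `name` letters precede that lasso and carry distinct identifiers;
- no command is carried by a name.

Thus $T$ is fixed and definable while the lasso is read. Stored atoms outside $\mathrm{At}(T)$, and subformula instances with arguments outside $T$, are ignored.

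**Codes for sets.** We need to quantify over $\mathcal Y$ and to express membership in its elements.

In case (a), the letter $\langle\mathtt{name}:z\rangle$ stores the buffered atoms as a set $Y_z$, using relations $\mathrm{Cat}_p(z,\bar\imath)$. The final sentence requires that:

- some name $z$ has $Y_z=\emptyset$;
- for every name $z$ and every $\alpha\in\mathrm{At}(T)$, some name $z'$ has $Y_{z'}=Y_z\cup\{\alpha\}$.

These conditions are first-order, and they hold exactly when every subset of $\mathrm{At}(T)$ has a name. Quantification over $\mathcal Y$ is then quantification over names.

In cases (b) and (c) we omit the label `name`. A set in $\mathcal Y$ is coded by a list of at most $b$ symbols and their arguments. A relation on codes is stored as one relation for each choice of symbol lists. An existential quantifier over codes is a finite disjunction followed by at most $bk$ quantifiers over $T$.

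In all cases a goal is coded by a member of $W$ and a tuple of distinct threads. The relations below depend only on the coded sets, so duplicate codes are harmless.

**Coverage component.** If membership in $X$ is first-order definable, so is membership in $\mathrm{Post}(X,\langle\sigma:i\rangle)$. The formula is a disjunction over the triples in $H$ for $\sigma$. Each disjunct says that some pairwise distinct threads instantiate the triple with executing thread $i$, the required conclusion, and all premises in $X$.

The machine can therefore maintain $S_n$. It can also define, for the current letter, the relation $\mathrm{Step}_G$ of all steps and the relation $\mathrm{Mark}_G$ of marked steps.

At $\#$ it saves $S_{|u|}$, sets each $R_G$ to equality of coded sets, and sets each $R_G^+$ to $\emptyset$. At each later command it performs the simultaneous updates
$$R_G:=R_G\,\mathrm{Step}_G,\qquad R_G^+:=R_G^+\,\mathrm{Step}_G\ \cup\ R_G\,\mathrm{Mark}_G.$$
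The final sentence requires that the lasso is saturated and that no $R_G^+$ contains a pair $(Y,Y)$. By Lemma 9, this component accepts exactly the saturated lassos of uncovered traces.

**Program component.** Unary relations track each thread's location. The machine checks that each command starts at its thread's current location, and that every thread has the same location after $uv$ as after $u$. These conditions clearly imply $uv^\omega\in L_T(P)$. They are also necessary, because a thread that moves in $v$ must be at the source of its first command in $v$ at both times.

**Specification component.** For $1\le n\le|uv|$, let $\Lambda_n$ be the set of subformula instances in the buffer at the $n$-th command. Put $n^+=n+1$, except that $|uv|^+=|u|+1$. The machine checks the following for all instances over $T$.

1. Each $\Lambda_n$ gives equalities and letter tests their true values, and respects the Boolean connectives and the quantifiers over $T$.
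2. $\mathbf X\psi\in\Lambda_n$ if and only if $\psi\in\Lambda_{n^+}$.
3. $\psi\mathbf U\chi\in\Lambda_n$ if and only if either $\chi\in\Lambda_n$, or both $\psi\in\Lambda_n$ and $\psi\mathbf U\chi\in\Lambda_{n^+}$.
4. If $\psi\mathbf U\chi$ belongs to $\Lambda_n$ for some $n>|u|$, then so does $\chi$ for some $n>|u|$.

These checks are first-order if the machine stores the previous set, the first set of the loop, and the union of the sets of the loop.

The true labelling of $uv^\omega$ satisfies 1–4, and by structural induction it is the only one that does. The only nontrivial case is $\mathbf U$. If $\psi\mathbf U\chi$ is true, condition 3 propagates it backwards from a position where $\chi$ holds. If it belongs to $\Lambda_n$, condition 3 propagates it forwards, along with $\psi$, until $\chi$ holds. Condition 4 prevents this from continuing forever.

Finally, the machine requires $\varphi\notin\Lambda_1$. So this component can be satisfied exactly when the trace violates $\varphi$.

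**Case (c).** For termination we omit the specification component. For QLTL we replace it using the method of [1, Theorem 5.1]. Take a maximal quantifier-free subformula $\psi(\bar\imath)$ and fix the values of $\bar\imath$. Abstract each letter $\langle\sigma:j\rangle$ to $(\sigma,\{l:i_l=j\})$. Given the equalities among $\bar\imath$, the formula $\psi$ becomes an LTL formula over this finite alphabet.

For every $\omega$-regular language $L$, the language $\{u\#v:uv^\omega\in L\}$ is effectively regular [10]. The machine runs the corresponding deterministic automaton for every tuple $\bar\imath$, using one relation per state. Its final sentence evaluates $\neg\varphi$ from the results. No auxiliary labels remain.

### 4.4 Correctness and size

The machine accepts when all components accept. By their descriptions, every accepted pair encodes a counterexample.

Conversely, take an ultimately periodic counterexample and choose a saturated lasso for it by Lemma 9. In case (a), first name every subset of $\mathrm{At}(T)$, using at most $2^{|V|N^k}$ identifiers outside $T$. In cases (a) and (b), put the true set $\Lambda_n$ in the buffer before the $n$-th command. The resulting pair is accepted. Hence the QPA is exact.

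In case (a), there are polynomially many relations, and each formula is obtained by a constant number of substitutions among polynomial-size formulas. In case (b), the symbol lists contribute a further factor $(|V|+1)^{O(b)}$.

It remains to show that if a counterexample $(T,\tau)$ exists, then an ultimately periodic one exists. Fix $T$. The language $L_T(P)$ is $\omega$-regular. Expanding its quantifiers turns $\varphi$ into an LTL formula. By Lemma 8, the covered traces are recognized by a Büchi automaton that maintains $S_n$ and guesses $G$, the starting time and the sets $Y_n$.

So the counterexamples over $T$ form an $\omega$-regular language. If it is nonempty, it contains an ultimately periodic word [9]. Thus the QPA is empty exactly when $B$ proves $\varphi$. ∎

## 5. Proof of Theorem 2

The program has one location, a global bit $g$, a global natural number $c$, and a local bit $t$. Initial values are arbitrary. Its two atomic commands are:

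```
give:  assume c > 0;  c := c - 1;  g := max(g, t);  t := 0
take:  assume g = 1;  g := 0;  c := any natural number
```

**A basis that proves termination.** Take the ranking formulas *false* and $c<\mathrm{old}(c)$, and the following valid triples. Here $\sigma$ is either command, and $i,j$ may be equal or different.

| Precondition | Letter | Postcondition |
|---|---|---|
| *true* | $\langle\mathtt{give}:i\rangle$ | $t(i)=0$ |
| $t(i)=0$ | $\langle\sigma:j\rangle$ | $t(i)=0$ |
| *true* | $\langle\mathtt{take}:i\rangle$ | $g=0$ |
| $g=0\wedge t(i)=0$ | $\langle\mathtt{give}:i\rangle$ | $g=0$ |
| $g=0$ | $\langle\mathtt{take}:i\rangle$ | *false* |
| *false* | $\langle\sigma:i\rangle$ | *false* |
| $\mathrm{old}(c)=c$ | $\langle\mathtt{give}:i\rangle$ | $c<\mathrm{old}(c)$ |

This basis has arity 1. Giving weight 1 to atoms with old variables and weight 0 to the others shows that it has width 1.

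If a trace has finitely many `take`s, every sufficiently late one-letter segment derives $c<\mathrm{old}(c)$. So the trace is covered.

Otherwise, since $T$ is finite, there is a time by which every thread that ever executes `give` has done so. From then on, $S_n$ contains $t(i)=0$ for all those threads. The next `take` derives $g=0$, the following `give`s preserve it, and the `take` after that derives *false*. Every later one-letter segment derives the goal *false*. So every trace is covered.

**The lasso rule fails for every basis.** Fix any basis, and let $d$ bound the number of identifiers in each of its ranking formulas. Take $N>d$ threads and put
$$u=\langle\mathtt{take}:1\rangle,\qquad v=\langle\mathtt{give}:1\rangle\cdots\langle\mathtt{give}:N\rangle\langle\mathtt{take}:1\rangle.$$
Suppose a goal $G$ satisfies (2). Since the rules are valid, $G$ holds of $(s,s')$ for every execution $s_0\xrightarrow{u}s\xrightarrow{v}s'$.

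Choose a thread $j\le N$ that $G$ does not mention. Let $s$ have $g=0$, $c=N$, $t(j)=1$, and all other local bits 0. This state is reachable by $u$. Executing $v$ from $s$, and choosing $c=N$ at the end, gives a state $s'$ that differs from $s$ only in $t(j)$.

Since $G$ does not mention $j$, it also holds of $(s,s)$. This contradicts well-foundedness. ∎

The separating example in [1, Section 6] relies on restricting ranking functions to be linear. The argument above needs no restriction on the assertion language.

## 6. Proof of Theorem 3

### The program and basis

The program $P_k$ has one location. Each thread has a local natural number $\mathit{tag}$ that never changes. The globals are:

- natural numbers $c$ and $\mathit{top}$;
- a tuple $r=(r_1,\dots,r_k)$ of natural numbers;
- finite sets of $k$-tuples $\mathit{cur}$ and $\mathit{Tab}[0],\mathit{Tab}[1],\dots$, almost all empty.

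These data can be coded as integers. Initially the sets are empty and the other values are arbitrary. The commands are:

```
load_j:  r_j := tag                          (1 ≤ j ≤ k)
open:    top := top + 1
store:   Tab[top] := Tab[top] ∪ {r}
start:   cur := ∅
add:     cur := cur ∪ {r}
close:   if cur ⊆ Tab[l] for some l then (assume c > 0; c := c - 1)
nop:     skip
```

We use the following atoms.

| Atom | Meaning |
|---|---|
| $\mathrm{reg}_j(i_1,\dots,i_j)$ | $(r_1,\dots,r_j)=(\mathit{tag}(i_1),\dots,\mathit{tag}(i_j))$ |
| $\mathrm{rec}$ | $\mathit{top}=\mathrm{old}(\mathit{top})+1$ |
| $\mathrm{mem}(i_1,\dots,i_k)$ | $(\mathit{tag}(i_1),\dots,\mathit{tag}(i_k))\in\mathit{Tab}[\mathrm{old}(\mathit{top})+1]$ |
| $\mathrm{sub}$ | $\mathit{cur}\subseteq\mathit{Tab}[\mathrm{old}(\mathit{top})+1]$ |
| $\mathrm{le}$ | $c\le\mathrm{old}(c)$ |
| $\mathrm{lt}$ | $c<\mathrm{old}(c)$ |

The only ranking formula of $B_k$ is lt. Its triples are listed below, with $\mathrm{reg}_0$ meaning *true*. The executing thread is arbitrary unless shown.

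| Precondition | Command | Postcondition |
|---|---|---|
| $\mathrm{reg}_{j-1}(i_1,\dots,i_{j-1})$ | $\langle\mathtt{load}_j:i_j\rangle$ | $\mathrm{reg}_j(i_1,\dots,i_j)$ |
| $\mathrm{old}(\mathit{top})=\mathit{top}$ | `open` | rec |
| $\mathrm{old}(c)=c$ | `open` | le |
| $\mathrm{rec}\wedge\mathrm{reg}_k(\bar\imath)$ | `store` | $\mathrm{mem}(\bar\imath)$ |
| *true* | `start` | sub |
| $\mathrm{sub}\wedge\mathrm{reg}_k(\bar\imath)\wedge\mathrm{mem}(\bar\imath)$ | `add` | sub |
| $\mathrm{sub}\wedge\mathrm{le}$ | `close` | lt |

We also include triples stating that loads preserve rec and sub, that `store` preserves rec, and that every command preserves $\mathrm{mem}(\bar\imath)$, le and lt.

All these triples are valid. No rule uses an equality for a local variable, so coverage does not depend on idle threads.

### The hard traces

Let $K=N(N-1)\cdots(N-k+1)$, with $N$ large enough that $K\ge2$. This is the number of $k$-tuples of distinct elements of $\{1,\dots,N\}$. Let $\mathcal X$ be the family of all sets of exactly $\lfloor K/2\rfloor$ such tuples. Its members are nonempty, none contains another, and $|\mathcal X|\ge2^K/(K+1)$.

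Write $\ell(\bar\imath)=\langle\mathtt{load}_1:i_1\rangle\cdots\langle\mathtt{load}_k:i_k\rangle$. All other commands below are executed by thread 1, and products are taken in a fixed order. For $X\in\mathcal X$, define
$$\mathrm{Put}(X)=\mathtt{open}\prod_{\bar\imath\in X}\big(\ell(\bar\imath)\,\mathtt{store}\big),\qquad
\mathrm{Ask}(X)=\mathtt{start}\Big(\prod_{\bar\imath\in X}\ell(\bar\imath)\,\mathtt{add}\Big)\mathtt{close}.$$
For $F\subseteq\mathcal X$, define
$$\alpha_F=\prod_{X\in F}\mathrm{Put}(X),\qquad\beta_F=\prod_{X\in\mathcal X\setminus F}\mathrm{Ask}(X),\qquad\tau_F=(\alpha_F\beta_F\,\alpha_F\beta_F\,\mathtt{nop})^\omega.$$

**Claim A.** *The trace $\tau_F$ is feasible.*

Start with $\mathit{tag}(i)=i$. At every `close`, each table entry is empty or belongs to $F$, while $\mathit{cur}\in\mathcal X\setminus F$. The inclusion test therefore fails, and no command blocks.

**Claim B.** *If $F\not\subseteq F'$, every trace with infinitely many occurrences of $\alpha_F\beta_{F'}$ is covered.*

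Choose $X\in F\setminus F'$. Each occurrence contains $\mathrm{Put}(X)$ and, later, $\mathrm{Ask}(X)$. Starting from $E$, the word $\mathrm{Put}(X)$ derives le and all the atoms $\mathrm{mem}(\bar\imath)$ with $\bar\imath\in X$. These atoms persist.

During $\mathrm{Ask}(X)$, the atom sub is therefore maintained, and `close` derives lt, which also persists. Choose infinitely many disjoint occurrences and cut just before $\mathrm{Put}(X)$ in each. These cuts satisfy (1).

**Claim C.** *The loop of every lasso representing $\tau_F$ contains $\alpha_F\beta_F$ as a factor.*

The letter `nop` occurs exactly once per period, so the period length divides the loop length. The loop thus begins with a cyclic rotation of the period. A rotation splits at most one of the two copies of $\alpha_F\beta_F$.

### Counting

Take a QPA as in the theorem. Let $\kappa\ge1$ bound the arities of its relations, and let $h$ be as in Lemma 7. By Claim A, every $\tau_F$ is spelled by an accepted word $x_F$. Suppose each $x_F$ can be chosen with at most $m$ distinct identifiers.

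By Lemma 7, $x_F$ is accepted over a universe of size $s_F\le m+h$. All of $1,\dots,N$ occur in $\tau_F$. Renaming the other identifiers preserves acceptance and the trace spelled, so we may take this universe to be $\{1,\dots,s_F\}$.

By Claim C, write $x_F=y_Fz_F$, where the cut comes after $\#$ and separates the two parts of an occurrence of $\alpha_F\beta_F$ in the loop. Let $M_F$ be the structure of Lemma 5 after $y_F$, including its universe.

The structures $M_F$ are pairwise distinct. Otherwise $M_F=M_{F'}$ for some $F\ne F'$, where we may assume $F\not\subseteq F'$. By Lemma 5, the word $y_Fz_{F'}$ is then accepted. Its loop contains $\alpha_F\beta_{F'}$, so it spells a covered trace by Claim B. This contradicts the hypothesis.

Counting structures gives
$$2^{|\mathcal X|}\le(m+h)\,2^{|Q|(m+h)^\kappa}.$$
Hence $(|Q|+1)(m+h)^\kappa\ge2^K/(K+1)$. Since $Q$, $\kappa$ and $h$ are fixed and $K=\Theta(N^k)$, we obtain $m=2^{\Omega(N^k)}$. ∎

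## 7. Proof of Theorem 4

QPA nonemptiness is recursively enumerable, so Theorem 1 gives membership in $\Pi^0_1$.

For hardness, we reduce from non-halting of two-counter machines started with both counters zero. Transitions have the form $(p,o,p')$, where $o$ is $\mathrm{inc}_j$, $\mathrm{dec}_j$ or $\mathrm{zero}_j$ for $j\in\{1,2\}$. We may assume that the machine empties its counters before halting.

**The program.** It has locations $0,1,2$, with 0 initial. Its globals are a machine state $q$ and natural numbers $c,e_1,e_2$. Each thread has a local natural number $y$. Initial values are arbitrary.

Each transition $(p,o,p')$ gives a command that assumes $q=p\wedge c>0$, sets $q:=p'$, decrements $c$, and also acts as follows.

| Operation | Thread moves | Effect |
|---|---|---|
| $\mathrm{inc}_j$ | $0\to j$ | $y:=e_j$ |
| $\mathrm{dec}_j$ | $j\to0$ | assume $y\ge e_j$ |
| $\mathrm{zero}_j$ | $0\to0$ | $e_j:=e_j+1$ |

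One further command, `restart`, loops at location 0. It assumes that $q$ is the halting state, resets $q$ to the start state, increments both $e_1$ and $e_2$, and sets $c$ arbitrarily.

**The basis.** The ranking formulas are *false* and $c<\mathrm{old}(c)$. For each command $\sigma$ that takes $q$ from $p$ to $p'$, include the following triples, where $i'\ne i$:

- $\{\mathit{true}\}\,\langle\sigma:i\rangle\,\{q=p'\}$ and $\{\mathit{false}\}\,\langle\sigma:i\rangle\,\{\mathit{false}\}$;
- $\{q=p''\}\,\langle\sigma:i\rangle\,\{\mathit{false}\}$ for every $p''\ne p$;
- $\{\mathrm{old}(c)=c\}\,\langle\sigma:i\rangle\,\{c<\mathrm{old}(c)\}$, unless $\sigma$ is `restart`;
- $\{\mathit{true}\}\,\langle\sigma:i\rangle\,\{y(i)\le e_j\}$, if $\sigma$ is an $\mathrm{inc}_j$ command;
- $\{y(i)<e_j\}\,\langle\sigma:i\rangle\,\{\mathit{false}\}$, if $\sigma$ is a $\mathrm{dec}_j$ command;
- $\{y(i)\le e_j\}\,\langle\sigma:i'\rangle\,\{y(i)<e_j\}$, if $\sigma$ increments $e_j$;
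- triples stating that $\langle\sigma:i'\rangle$ preserves each of $y(i)\le e_j$ and $y(i)<e_j$.

These triples are valid, and the basis has arity 1 and width 1. We show that an uncovered program trace exists exactly when the machine halts.

**Suppose the machine halts.** With enough threads, simulate its computation by representing each unit of counter $j$ by a thread at location $j$. The variable $e_j$ changes only when no thread is at location $j$, so all decrements succeed. Execute `restart` and repeat, always choosing $c$ large enough. This trace is feasible and hence uncovered.

**Suppose a program trace is uncovered.** Then *false* lies in no $S_n$, so consecutive commands agree on the machine state. Also, `restart` occurs infinitely often, since otherwise $c<\mathrm{old}(c)$ would cover the trace.

Call thread $i$ *stuck* once $e_j$ is incremented while $i$ is at location $j$. That increment is executed by another thread, so $y(i)<e_j$ is derived and persists until $i$ moves. The next command of $i$ would be a $\mathrm{dec}_j$ command and would derive *false*. Thus stuck threads never move.

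There are finitely many threads, so after some time no new thread becomes stuck. Take two consecutive restarts after that time, and count the threads at location $j$ that are not stuck. This number is zero at the first restart and at every $\mathrm{zero}_j$ command. It rises by one at $\mathrm{inc}_j$, falls by one at $\mathrm{dec}_j$, and is otherwise unchanged. The commands between the two restarts therefore form a halting computation of the machine. ∎
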